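\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gO}{\mathcal{O}}
\newcommand{\Ld}{\mathsf{L}^2}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\Lh}{\mathcal{L}_{\hbar}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}_{\hbar}}
\newcommand{\Nh}{\mathcal{N}_{\hbar}}
\newcommand{\Ih}{\mathcal{I}_{\hbar}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
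\newcommand{\qf}{\mathfrak{q}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\Nmax}{N_{\max}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title[Birkhoff reduction for constant-rank magnetic fields]{A short proof of the Birkhoff reduction for constant-rank magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a magnetic field of constant rank with a unique well, Morin reduced the spectrum of order $\hbar$ of the magnetic Laplacian to that of finitely many scalar pseudodifferential operators. His error term is $\gO(\hbar^{r/2-\varepsilon})$, where $r$ is a non-resonance order. We give a short proof of this theorem, in which elementary commutator estimates replace the theory of Fourier integral operators and the microlocalization of eigenfunctions. It applies to all the Landau levels below the threshold, and it removes the $\varepsilon$.
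\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $(M,g)$ be the Euclidean space $\R^d$ or a compact oriented Riemannian manifold of dimension $d$ with boundary, and let $A$ be a smooth real $1$-form on $M$. This article is about the eigenvalues of size $\gO(\hbar)$, as $\hbar\to0$, of the Dirichlet realisation of
\[ \Lh=(i\hbar\,\dd+A)^*(i\hbar\,\dd+A)\,. \]
The field $B=\dd A$ defines a skew-symmetric endomorphism $\B(q)$ of $T_qM$ through $B(X,Y)=g(X,\B Y)$. Write its non-zero eigenvalues as $\pm i\beta_j(q)$, with $0<\beta_1\leq\beta_2\leq\cdots$. The magnetic intensity is $b=\sum_j\beta_j$, and we set $K_c=\{b\leq c\}$. Our hypotheses are those of \cite{Morin}.

\begin{assumption}\label{as1}
The function $b$ reaches its minimum $b_0>0$ at a single point $q_0\notin\partial M$, and this minimum is non-degenerate. If $M=\R^d$, then $b_\infty:=\liminf_{|q|\to\infty}b(q)>b_0$ and $|\nabla\B|\leq C(1+|\B|)$. If $M$ is compact, we put $b_\infty=+\infty$.
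\end{assumption}

\begin{assumption}\label{as2}
Near $q_0$, the field has constant rank $2s>0$. We write $d=2s+k$.
\end{assumption}

\begin{assumption}\label{as3}
The numbers $\beta_1(q_0),\dots,\beta_s(q_0)$ are distinct.
\end{assumption}

We shall use the lower bound of Helffer and Mohamed \cite{HM}. Under Assumption \ref{as1}, the quadratic form $\qf$ of $\Lh$ satisfies on its domain, for small $\hbar$,
\begin{equation}\label{eq.HM}
(1+C\hbar^{1/4})\,\qf(u)\geq\hbar\int (b-C\hbar^{1/4})|u|^2\,.
\end{equation}

On $\R^2$, the spectrum below $b_1\hbar$ was reduced to effective operators by Raymond and V\~u Ng\d{o}c \cite{RV}, and for $b_1$ near $b_0$ by Helffer and Kordyukov \cite{HK}. The first paper adapts the semiclassical Birkhoff normal form of Sj\"ostrand \cite{Sj} (see also \cite{CV} and Ivrii's book \cite{Iv}), and the second one solves a Grushin problem. Other two-dimensional reductions, by operator-valued symbols, are given in \cite{MRV,BFRV}. The normal form was carried over to $\R^3$ in \cite{HKRV}, to the case $k=0$ in \cite{Morin0}, and to arbitrary $s$ and $k$ by Morin \cite{Morin}. We know of no other proof of the general case. Our purpose is to give a simpler one.

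\subsection{Main result}

Fix an integer $r\geq3$ such that
\begin{equation}\label{eq.nonres}
\langle\alpha,\beta(q)\rangle\neq0\qquad\text{for all }\alpha\in\Z^s\text{ with }0<|\alpha|<r
\end{equation}
holds at $q=q_0$. By Assumption \ref{as3}, $r=3$ is always allowed. We call an open neighborhood $\Omega\subset M\setminus\partial M$ of $q_0$ \emph{admissible} if it is contractible, if it is the range of a chart $\varphi$ with variables $(y,\eta,t)\in\R^s\times\R^s\times\R^k$ such that $\varphi^*B=\dd\eta\wedge\dd y$, and if \eqref{eq.nonres} holds on $\Omega$. By Darboux's lemma for closed forms of constant rank, small balls around $q_0$ are admissible. Each of them contains $K_{b_1}$ when $b_1$ is close to $b_0$.

We denote by $\lambda_1(\Ac)\leq\lambda_2(\Ac)\leq\cdots$ the min-max values of a self-adjoint operator $\Ac$, and $\N=\{1,2,\dots\}$.

\begin{theorem}\label{thm.main}
Suppose that Assumptions \ref{as1}--\ref{as3} hold. Let $\Omega$ be admissible, and let $b_1\in(b_0,b_\infty)$ satisfy $K_{b_1}\subset\Omega$. There exist:
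\begin{enumerate}
\item positive functions $\bh_j$ and a positive definite $k\times k$ matrix $\Mb$, smooth on $\R^{2s+k}$ and constant outside a compact set, which agree near $\varphi^{-1}(K_{b_1})$ with $\beta_j\circ\varphi$ and with the inverse of $(g(\partial_{t_i},\partial_{t_j}))_{i,j}$;
\item an integer $\Nmax$ and a real function $f^\star\in\Cinf_0(\R^{2s+2k}\times\R^s\times[0,1))$ with
\begin{equation}\label{eq.fbound}
|f^\star(y,\eta,t,\tau,I,\hbar)|\leq C\big((|I|+\hbar)^2+|\tau|(|I|+\hbar)+|\tau|^3\big)\,,
\end{equation}
\end{enumerate}
for which the following holds. For $n\in\N^s$, let $\Nh^{[n]}$ be the operator on $\Ld(\R^{s+k}_{y,t})$ with Weyl symbol
\[ \langle\Mb(y,\eta,t)\tau,\tau\rangle+\sum_{j=1}^s\bh_j(y,\eta,t)(2n_j-1)\hbar+f^\star(y,\eta,t,\tau,(2n-1)\hbar,\hbar)\,, \]
and let $\Nh=\bigoplus_{|n|\leq\Nmax}\Nh^{[n]}$. For small $\hbar$, the spectra of $\Lh$ and $\Nh$ are discrete below $b_1\hbar$, and
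\[ |\lambda_\nu(\Lh)-\lambda_\nu(\Nh)|\leq C\hbar^{r/2} \]
whenever one of these two numbers is less than $b_1\hbar$. The constant $C$ depends neither on $\nu$ nor on $\hbar$.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{Morin} (Theorem 1.6 in the arXiv numbering, which we follow), with $\hbar^{r/2}$ in place of $\hbar^{r/2-\varepsilon}$. The bijection between spectra stated there is $\lambda_\nu(\Lh)\mapsto\lambda_\nu(\Nh)$, and it is proved there in this same form \cite[Lemma 4.5]{Morin}. In both papers the endpoint $b_1\hbar$ is meant up to the error term: an eigenvalue that close to it may have its partner on the other side.
\end{remark}

\begin{remark}
The statement in \cite{Morin} asks for one threshold $b_1>b_0$. We also allow the large thresholds of \cite[Remark 1.8]{Morin}, below which several Landau levels contribute. Contractibility provides the smooth eigenvectors of $\B$ on $\Omega$ that both proofs use. The matrix $\Mb$ is the same in both: $\langle\Mb\tau,\tau\rangle$ is the least value of $|\pi|^2$ among covectors with $\pi(\partial_{t_j})=\tau_j$.
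\end{remark}

The proof in \cite{Morin} builds a symplectic chart near $\{p=A(q)\}$ with Weinstein's theorem, and quantizes it by a Fourier integral operator. It then quantizes a formal normal form by Borel summation and Egorov's theorem. Finally it controls the remainder with four localization lemmas, two of them at the scale $\hbar^\delta$, $\delta<\frac12$, which is the origin of $\varepsilon$. We keep the homological equation, and replace the rest by three observations.

\begin{enumerate}
\item[(a)] In the chart $\varphi$ the magnetic momenta are \emph{linear} functions on phase space. After a change of the metric away from $K_{b_1}$, the problem is global and no step has to be localized.
\item[(b)] The quadratic part of the symbol can be diagonalized by the same kind of conjugation as the higher terms. One lemma, proved by Gronwall's inequality, justifies all these conjugations.
\item[(c)] On the spectral subspace of energies $\gO(\hbar)$, each magnetic momentum costs a factor $\gO(\hbar^{1/2})$. One induction proves this for $\Lh$ and for its normal form at once, and it controls every remainder.
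\end{enumerate}

These devices have precedents. In dimension two, the modification at infinity, the linear change of variables and Sobolev estimates for eigenfunctions appear in \cite{HK}; see also \cite{MRV}. Ivrii \cite{Iv2} normalizes the metric by the flow of a quadratic Hamiltonian. Sobolev norms made of rescaled covariant derivatives, and their commutator estimates, are a standard tool for Bergman kernels \cite{MM}. Our contribution is to show that they suffice for the theorem in all dimensions and ranks. Apart from \eqref{eq.HM}, the only semiclassical results we quote are the textbook facts of Appendix \ref{app}.

\subsection{Related questions}

In \cite{Morin}, the lowest operator $\Nh^{[1]}$ is studied further by a second normal form, which leads to expansions of individual eigenvalues. We do not revisit that step. The non-degeneracy of the minimum, which it requires, plays no role below. It would be interesting to know how far our argument extends when two of the $\beta_j$ cross, since Lemma \ref{lem.diag} may then fail.

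\subsection{Structure of the paper}

Section \ref{sec.model} carries out (a) and Section \ref{sec.nf} carries out (b). In Section \ref{sec.spec} we prove (c) and deduce Theorem \ref{thm.main}.

\section{Reduction to a model on $\R^d$}\label{sec.model}

\subsection{Notations}

Throughout, $\hbar$ is small and constants do not depend on it. Choose $b_1<b_2<b_3<b_\infty$ such that the compact set $K=K_{b_3}$ is still contained in $\Omega$. For self-adjoint operators bounded below by $-C\hbar$, we write $\Ac\simeq\Ac'$ if
\[ \sup_\nu\big|\min(\lambda_\nu(\Ac),b_2\hbar)-\min(\lambda_\nu(\Ac'),b_2\hbar)\big|=\gO(\hbar^{r/2})\,. \]
This is an equivalence relation, and our goal is $\Lh\simeq\Nh$. We denote by $\Pi=\mathbf 1_{(-\infty,b_2\hbar]}(\Ac)$ the low spectral projector of $\Ac$, and by $\qf,\qf'$ the forms of $\Ac,\Ac'$.

\begin{lemma}\label{lem.minmax}
Suppose that a linear map $T$ from $\Ran\Pi$ to the domain of $\qf'$ satisfies
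\[ \|Tu\|^2=\|u\|^2+\gO(\hbar^{r/2})\|u\|^2\,,\qquad\qf'(Tu)=\qf(u)+\gO(\hbar^{r/2})\|u\|^2\,, \]
and that such a map also exists with $\Ac$ and $\Ac'$ exchanged. Then $\Ac\simeq\Ac'$.
\end{lemma}

\begin{proof}
If $\lambda_\nu(\Ac)<\lambda<b_2\hbar$, the range of $\mathbf 1_{(-\infty,\lambda]}(\Ac)$ has dimension at least $\nu$. The min-max principle on its image under $T$ gives $\lambda_\nu(\Ac')\leq\lambda+C\hbar^{r/2}$. Let $\lambda$ decrease to $\lambda_\nu(\Ac)$, then exchange the operators.
\end{proof}

\subsection{The operator in the chart}

We identify $\Omega$ with an open subset of $\R^d$ through $\varphi$, and for now we call the coordinates $q=(q_1,q_2,q_3)\in\R^s\times\R^s\times\R^k$. Since $\Omega$ is contractible, a change of gauge gives $A=q_2\cdot\dd q_1$ on $\Omega$. The momenta $P_1,\dots,P_d$, which are the components of $-i\hbar\nabla-A$, then have the linear symbols
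\[ Z=(z,\tau)=(\xi,x,\tau)=(p_1-q_2,\ p_2,\ p_3)\,. \]
Their only non-zero Poisson brackets are $\{\xi_j,x_j\}=-\{x_j,\xi_j\}=1$. We set $|z_j|^2=x_j^2+\xi_j^2$. After conjugation by $(\det g)^{1/4}$, the operator $\Lh$ acts on $\Ld(\Omega,\dd q)$ as
\[ \sum_{i,j}P_iG^{ij}(q)P_j+\hbar^2V(q)\,,\qquad G=g^{-1}\,, \]
with $V$ real and smooth. Let $\Gamma$ be the connected Lie group of the linear maps $(z,\tau)\mapsto(Sz+Y\tau,\tau)$, with $S\in\mathrm{Sp}(2s,\R)$ and $Y\in\R^{2s\times k}$.

\begin{lemma}\label{lem.diag}
There is a smooth map $\gamma:\Omega\to\Gamma$ such that, with $\Mb_0=(g(\partial_{t_i},\partial_{t_j}))^{-1}_{i,j}$,
\[ \langle G\gamma Z,\gamma Z\rangle=\langle\Mb_0\tau,\tau\rangle+\sum_j\beta_j|z_j|^2\,. \]
\end{lemma}

\begin{proof}
Split $G$ into blocks and complete the square by taking $Y=-G_{zz}^{-1}G_{z\tau}$. What remains is $\langle G_{zz}Sz,Sz\rangle$ plus the Schur complement $G_{\tau\tau}-G_{\tau z}G_{zz}^{-1}G_{z\tau}=\Mb_0$ acting on $\tau$. Let $J$ be the standard symplectic matrix. The matrix $\B$ is block triangular with diagonal blocks $\pm G_{zz}J$ and $0$, so $JG_{zz}$ has the eigenvalues $\pm i\beta_j$. By Williamson's theorem, the real and imaginary parts of its normalized eigenvectors form a symplectic matrix $S$ with $\langle G_{zz}Sz,Sz\rangle=\sum\beta_j|z_j|^2$. The eigenvalues are simple by \eqref{eq.nonres}. Hence the eigenlines are smooth bundles, trivial over the contractible set $\Omega$, and $S$ can be chosen smooth.
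\end{proof}

\subsection{The model}

Let $c:[0,1]\times\Omega\to\Omega$ be smooth, with $c(0,q)=q_0$ and $c(1,q)=q$. Take $\chi_0,\chi_1\in\Cinf_0(\Omega;[0,1])$ with $\chi_0=1$ near $K$ and $\chi_1=1$ on $\supp\chi_0$. Define on $\R^d$
\[ F(q)=c(\chi_1(q),q)\quad(F=q_0\text{ outside }\Omega)\,,\qquad\mu=\chi_0+(1-\chi_0)\,b_3/b_0\geq1\,, \]
and
\[ \widetilde G=\mu\,(G\circ F)\,,\qquad\bh_j=\mu\,(\beta_j\circ F)\,,\qquad\Mb=\mu\,(\Mb_0\circ F)\,,\qquad\widetilde\gamma=\gamma\circ F\,. \]
These functions are smooth and constant outside a compact set. Since $\mu$ is a scalar, $\bh$ satisfies \eqref{eq.nonres} \emph{on all of} $\R^d$, and
\begin{equation}\label{eq.H2}
\langle\widetilde G\widetilde\gamma Z,\widetilde\gamma Z\rangle=H_2:=\langle\Mb\tau,\tau\rangle+\sum_j\bh_j|z_j|^2\,.
\end{equation}
Moreover $\widehat b=\sum\bh_j$ is at least $b_0$ everywhere and at least $b_3$ outside $K$, because at each point $F(q)=q$ or $\mu(q)=b_3/b_0$. The model is the operator
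\[ \Lt=\sum_{i,j}P_i\widetilde G^{ij}P_j+\hbar^2\chi_0V\qquad\text{on }\Ld(\R^d)\,, \]
defined by its quadratic form $\widetilde\qf$. It coincides with $\Lh$ where $\chi_0=1$.

\begin{lemma}\label{lem.model}
We have $\Lh\simeq\Lt$.
\end{lemma}

\begin{proof}
We first check that $\widetilde\qf$ satisfies \eqref{eq.HM} with $\widehat b$ in place of $b$. Let $\Xi_j$ and $X_j$ be the $\xi_j$ and $x_j$ components of $\widetilde\gamma(q)^{-1}P$. Since $\Gamma$ preserves the brackets of the $Z_i$, the commutator $[\Xi_j,X_j]$ is $-i\hbar$ plus a combination of the $\hbar P_i$ with bounded coefficients. An integration by parts gives, for $u\in\Cinf_0(\R^d)$,
\[ \int\bh_j\big(|\Xi_ju|^2+|X_ju|^2\big)\geq2\big|\operatorname{Im}\langle\bh_j\Xi_ju,X_ju\rangle\big|\geq\hbar\int\bh_j|u|^2-C\hbar\|u\|\|Pu\|\,. \]
Sum over $j$ and use \eqref{eq.H2}. The claim follows, since $\hbar\|u\|\|Pu\|\leq\hbar^{3/2}\|u\|^2+\hbar^{1/2}\|Pu\|^2$ and $\|Pu\|^2\leq C\widetilde\qf(u)+C\hbar^2\|u\|^2$. In particular $\Lt\geq0$.

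Now let $\Ac$ be either operator, with form $\qf$. Let $\chi$ be a smooth real function which vanishes near $K$ and is constant outside a compact set. Let $\chi'$ be another such function, equal to $1$ on $\supp\dd\chi$. For $u\in\Ran\Pi$ we have $\Ac u\in\Ran\Pi$ and $\|\Ac u\|\leq b_2\hbar\|u\|$. So \eqref{eq.HM} and the IMS formula give
\begin{align*}
(b_3-o(1))\hbar\|\chi u\|^2\leq\qf(\chi u)&=\operatorname{Re}\langle\chi\Ac u,\chi u\rangle+\hbar^2\big\||\dd\chi|u\big\|^2\\
&\leq\big(b_2\hbar\|\chi\Pi\|^2+C\hbar^2\|\chi'\Pi\|^2\big)\|u\|^2\,.
\end{align*}
Taking the supremum over unit vectors $u$, we get $\|\chi\Pi\|^2\leq C\hbar\|\chi'\Pi\|^2$. By iteration, $\|\chi\Pi\|=\gO(\hbar^\infty)$.

Finally, take a real $\psi\in\Cinf_0(\Omega)$, equal to $1$ near $K$ and supported in $\{\chi_0=1\}$. Then $\|\psi u\|^2-\|u\|^2$ and, by the IMS formula, $\qf(\psi u)-\qf(u)$ are $\gO(\hbar^\infty)\|u\|^2$ on $\Ran\Pi$. The two forms agree on $\psi u$, so Lemma \ref{lem.minmax} applies with $Tu=\psi u$.
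\end{proof}

\subsection{A linear change of variables}

Complete $Z$ by
\[ \sigma=(y,\eta,t)=(q_1-p_2,\ p_1,\ q_3)\,. \]
Then $\dd p\wedge\dd q=\dd\xi\wedge\dd x+\dd\eta\wedge\dd y+\dd\tau\wedge\dd t$ and $q=\sigma+(x,-\xi,0)$. By (A1) and (A4) of Appendix \ref{app}, $\Lt$ is unitarily equivalent to the Weyl quantization $\Op(H)$, on $\Ld(\R^d_{x,y,t})$, of
\begin{equation}\label{eq.H}
H=\big\langle\widetilde G(y+x,\eta-\xi,t)Z,Z\big\rangle+\hbar^2W(y+x,\eta-\xi,t)\,,
\end{equation}
where $W=\chi_0V+\frac14\sum\partial_i\partial_j\widetilde G^{ij}\in\Cinf_0(\R^d)$. The terms of order $\hbar$ cancel because $\widetilde G$ is symmetric. From now on we work in the variables $(\sigma,Z)$, and $\bh_j$, $\Mb$, $\widetilde\gamma$ are evaluated at $\sigma$.

\section{Construction of the normal form}\label{sec.nf}

\subsection{Sobolev norms}

Let $S^m$ be the class of symbols whose derivatives of all orders are $\gO(\langle Z\rangle^m)$, uniformly in $\hbar$. Put
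\[ \Zh_j=\hbar^{-1/2}\Op(Z_j)\,,\qquad\Zh^\alpha=\Zh_1^{\alpha_1}\cdots\Zh_d^{\alpha_d}\,,\qquad\|u\|_m^2=\sum_{|\alpha|\leq m}\|\Zh^\alpha u\|^2\,. \]
Let $\Hc^m\subset\Ld$ be the space where this norm is finite, and $\Hc^\infty=\bigcap\Hc^m$. An operator has \emph{order $m$} if it is a finite sum of terms $\Op(a)\Zh^\alpha$ with $a\in S^0$ and $|\alpha|\leq m$. By (A2), it is then bounded from $\Hc^m$ to $\Ld$, uniformly in $\hbar$.

A symbol is \emph{negligible} if it is a finite sum of terms $\hbar^\ell a$, with $\ell\geq 0$ and $a\in\bigcup_m S^m$, where $\partial_Z^\alpha a$ vanishes on $\{Z=0\}$ whenever $|\alpha|+2\ell<r$.

\begin{lemma}\label{lem.order}
\begin{enumerate}
\item Orders add under composition. If $R$ has order $m$, so does $[R,\Zh_j]$.
\item If every $[R,\Zh_j]$ has order $m$, then $[R,\Zh^\alpha]$ has order $m+|\alpha|-1$.
\item If $a\in S^0$, then $\hbar^{-|\alpha|/2}\Op(aZ^\alpha)-\Op(a)\Zh^\alpha$ has order $|\alpha|-1$.
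\item If $a$ is negligible, then $\|\Op(a)u\|\leq C\hbar^{r/2}\|u\|_m$ for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z_j$ is linear, (A1) gives the exact identities
\[ [\Zh_j,\Op(a)]=-i\hbar^{1/2}\Op\{Z_j,a\}\,,\qquad\Op(aZ_j)=\Op(a)\Op(Z_j)+\tfrac{\hbar}{2i}\Op\{Z_j,a\}\,. \]
In particular the $[\Zh_i,\Zh_j]$ are constants. The first identity and (A1) give (1), and (2) follows by Leibniz's rule. The second identity gives (3) by induction on $|\alpha|$. By Taylor's formula in $Z$, a negligible symbol is a finite sum of terms $\hbar^\ell a'Z^\alpha$ with $|\alpha|+2\ell\geq r$ and $a'\in S^N$ for some $N\in\N$. Writing $a'=(1+|Z|^2)^N\cdot\langle Z\rangle^{-2N}a'$ and expanding, we may assume $a'\in S^0$. Then (4) follows from (3).
\end{proof}

For two symbols, we write $a\approx a'$ if there is a unitary operator $U$ such that $U$ and $U^{-1}$ are bounded on every $\Hc^m$, uniformly in $\hbar$, and such that for some $m$
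\[ \big\|\big(U^{-1}\Op(a')U-\Op(a)\big)u\big\|\leq C\hbar^{r/2}\|u\|_m\,,\qquad u\in\Hc^\infty\,. \]
This is an equivalence relation, and $a\approx a'$ when $a-a'$ is negligible.

\subsection{The conjugation lemma}

Give the monomial $c(\sigma)Z^\alpha\hbar^\ell$ the degree $|\alpha|+2\ell$. Let $\Pc$ be the space of real polynomials $p=p_2+\dots+p_{r-1}$, with $p_N$ of degree $N$, whose coefficients are smooth in $\sigma$, constant outside a compact set for $N=2$, and compactly supported for $N\geq3$. We write $\{\cdot,\cdot\}_z$ for the Poisson bracket in $(x,\xi)$ alone, with $\sigma$ and $\tau$ as parameters.

\begin{lemma}\label{lem.conj}
Let $p,\rho\in\Pc$, with $\rho$ homogeneous of degree $N$. There exists $p'\in\Pc$ such that $p'\approx p$ and:
\begin{enumerate}
\item if $N=2$, then $p'_2=p_2\circ\Phi$, where $\Phi$ is the time-one flow of the vector field $\{\rho,\cdot\}_z$;
\item if $N\geq3$, then $p'=p+\{\rho,p_2\}_z$ up to terms of degree greater than $N$.
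\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The polynomial.} Let $Dp$ be the expansion (A1) of $\frac i\hbar(\rho\star p-p\star\rho)$, with the terms of degree $\geq r$ removed. Then $D$ maps $\Pc$ to itself. In this expansion, a factor $\hbar\,\partial_\xi\otimes\partial_x$ preserves the degree, while $\hbar\,\partial_\tau\otimes\partial_t$ and $\hbar\,\partial_\eta\otimes\partial_y$ raise it. Thus $D$ raises the degree by at least $N-2$, and the terms for which it is exactly $N-2$ involve only $z$-derivatives. If $\rho$ or $p$ has degree $2$, these terms reduce to $\{\rho,p\}_z$. The equation
\[ \partial_\theta p^\theta=Dp^\theta\,,\qquad p^0=p\,, \]
can therefore be solved degree by degree. In each degree it is a finite-dimensional linear differential equation with parameter $\sigma$, whose source term is determined by the lower degrees. The solution stays in $\Pc$, and $p'=p^1$ satisfies (1) or (2).

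\emph{The unitary operator.} Let $\chi\in\Cinf_0(\R^d_Z)$ be real and equal to $1$ near $0$. Put $Q=\hbar^{-1}\Op(\chi\rho)$ and $U_\theta=e^{i\theta Q}$. For fixed $\hbar$, $Q$ is self-adjoint and bounded from $\Ld$ to each $\Hc^m$, so $U_\theta$ is a smooth group on $\Hc^m$. Since $N\geq2$, we have $\{Z_j,\chi\rho\}=\sum_ia_iZ_i+\hbar a_0$ with $a_i\in S^0$. Hence
\[ [\Zh_j,Q]=-i\hbar^{-1/2}\Op\{Z_j,\chi\rho\} \]
has order $1$, and $[\Zh^\alpha,Q]$ has order $|\alpha|$, by Lemma \ref{lem.order}. For $v=U_\theta u$ this gives
\[ \big|\partial_\theta\|v\|_m^2\big|\leq2\sum_{|\alpha|\leq m}\big|\langle[\Zh^\alpha,Q]v,\Zh^\alpha v\rangle\big|\leq C\|v\|_m^2\,. \]
By Gronwall's inequality, $U_\theta$ is bounded on $\Hc^m$ uniformly in $\hbar$ and $|\theta|\leq1$. Finally, on $\Hc^\infty$,
\[ \partial_\theta\big(U_\theta^{-1}\Op(p^\theta)U_\theta\big)=U_\theta^{-1}\big(\Op(Dp^\theta)-i[Q,\Op(p^\theta)]\big)U_\theta\,. \]
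By (A1), the middle factor has a negligible symbol, uniformly in $\theta\in[0,1]$. Indeed this symbol consists of monomials of degree $\geq r$, of terms vanishing near $Z=0$, and of a remainder in $\hbar^rS^r$. Integrating over $[0,1]$ and using Lemma \ref{lem.order}(4), we obtain $p^1\approx p^0$.
\end{proof}

\subsection{The normal form}

We abbreviate $|z|^{2\alpha}=\prod_j|z_j|^{2\alpha_j}$.

\begin{theorem}\label{thm.nf}
There are real functions $c_{\alpha\delta\ell}\in\Cinf_0(\R^d)$ such that $H\approx H_2+\kappa$, where
\[ \kappa=\sum_{3\leq2|\alpha|+|\delta|+2\ell<r}c_{\alpha\delta\ell}(\sigma)\,|z|^{2\alpha}\tau^\delta\hbar^\ell\,. \]
\end{theorem}

\begin{proof}
By \eqref{eq.H} and Taylor's formula in $z$, the symbol $H$ differs by a negligible symbol from some $p\in\Pc$ with $p_2=\langle\widetilde G(\sigma)Z,Z\rangle$.

\emph{Degree two.} The maps $\sigma\mapsto\gamma(c(\theta\chi_1(\sigma),\sigma))$, $0\leq\theta\leq1$, join the constant $\gamma(q_0)$ to $\widetilde\gamma$, and $\gamma(q_0)$ can be joined to the identity in $\Gamma$. Subdivide this homotopy so finely that the ratios of consecutive maps are uniformly close to the identity, and take their logarithms. This gives $\widetilde\gamma=e^{E_1}\cdots e^{E_L}$, where each $E_i$ is a smooth map from $\R^d$ to the Lie algebra of $\Gamma$, constant outside a compact set. The elements of this Lie algebra are the vector fields $\{\rho,\cdot\}_z$ with $\rho$ a real quadratic form in $(z,\tau)$. So $L$ applications of Lemma \ref{lem.conj}(1) replace $p_2$ by $p_2\circ\widetilde\gamma$, which is $H_2$ by \eqref{eq.H2}.

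\emph{Degrees $N=3,\dots,r-1$, in this order.} With $\zeta_j=x_j+i\xi_j$, expand $p_N$ into monomials $e=c(\sigma)\zeta^\alpha\bar\zeta^{\alpha'}\tau^\delta\hbar^\ell$. They satisfy $\{e,H_2\}_z=2i\langle\alpha-\alpha',\bh\rangle e$. If $\alpha\neq\alpha'$, the factor $\langle\alpha-\alpha',\bh\rangle$ vanishes nowhere, since $|\alpha-\alpha'|\leq N<r$. Therefore
\[ \rho=-\sum_{e\,:\,\alpha\neq\alpha'}\frac{e}{2i\langle\alpha-\alpha',\bh\rangle} \]
is a real element of $\Pc$. Lemma \ref{lem.conj}(2) leaves the lower degrees unchanged, and keeps in degree $N$ only the monomials with $\alpha=\alpha'$.
\end{proof}

\section{Comparing the spectra}\label{sec.spec}

\subsection{An estimate on the low spectral subspace}

We call a symbol \emph{coercive} if it has the form $a=\langle\Theta Z,Z\rangle+\hbar a_0$, where $a_0\in S^0$ is real and $\Theta$ is a real symmetric matrix with entries in $S^0$ such that $\Theta\geq c>0$. The symbol $H$ is coercive. By (A3), coercive symbols define self-adjoint operators.

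\begin{lemma}\label{lem.apriori}
Let $a$ be coercive and $\Ac=\Op(a)$. Then
\begin{equation}\label{eq.coer}
\|v\|_1^2\leq C\big(\hbar^{-1}\langle\Ac v,v\rangle+C\|v\|^2\big)\,,\qquad v\in\Hc^\infty\,,
\end{equation}
and $\|u\|_m\leq C_m\|u\|$ for all $m$ and all $u\in\Ran\Pi$.
\end{lemma}

\begin{proof}
Let $R=\hbar^{-1}\Ac$. By Lemma \ref{lem.order}, $R$ equals $\sum\Zh_i\Op(\Theta_{ij})\Zh_j$ up to an operator of order $1$. Writing $\Theta-c/2$ as the square of a symmetric matrix with entries in $S^0$, we get $\Op(\Theta)\geq c/2-C\hbar$ from (A1) and (A2). Hence $\langle Rv,v\rangle\geq\frac c4\sum\|\Zh_jv\|^2-C\|v\|_1\|v\|$, which gives \eqref{eq.coer}. In particular $R$ is bounded on $\Ran\Pi$, uniformly in $\hbar$.

By (A3), $\Ran\Pi\subset\Ran(\Ac+i)^{-m}\subset\Hc^{2m}$ for all $m$. Let $u\in\Ran\Pi$ and apply \eqref{eq.coer} to $v=\Zh^\alpha u$, with $|\alpha|\leq m$. We have $Rv=\Zh^\alpha Ru+[R,\Zh^\alpha]u$, and the commutator has order $m+1$. Summing over $\alpha$ yields
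\[ \|u\|_{m+1}^2\leq C\big(\|Ru\|_m+\|u\|_{m+1}\big)\|u\|_m\,,\qquad\text{so}\qquad\|u\|_{m+1}\leq C\big(\|Ru\|_m+\|u\|_m\big)\,. \]
Since $Ru\in\Ran\Pi$ and $\|Ru\|\leq C\|u\|$, the result follows by induction on $m$.
\end{proof}

\begin{lemma}\label{lem.compare}
If $a$ and $a'$ are coercive and $a\approx a'$, then $\Op(a)\simeq\Op(a')$.
\end{lemma}

\begin{proof}
Let $U$ be as in the definition of $\approx$. On the low spectral subspace of $\Op(a)$, Lemma \ref{lem.apriori} gives $\langle\Op(a')Uu,Uu\rangle=\langle\Op(a)u,u\rangle+\gO(\hbar^{r/2})\|u\|^2$. The situation is symmetric, so Lemma \ref{lem.minmax} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Take radial cutoff functions $\psi_1(z)$ and $\psi_2(\tau)$, equal to $1$ near $0$, with values in $[0,1]$ and small supports. Set
\[ a=H_2+\psi_1(z)\psi_2(\tau)\kappa\,. \]
Each monomial of $\kappa$ contains a factor $\hbar$ or is at least cubic in $Z$, so $a$ is coercive if the supports are small enough. Since $a-H_2-\kappa$ is negligible, Theorem \ref{thm.nf} gives $a\approx H$. By Lemmas \ref{lem.model} and \ref{lem.compare},
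\[ \Lh\simeq\Op(H)\simeq\Op(a)\,. \]

It remains to separate variables. The oscillators $\Ih^{(j)}=\Op(|z_j|^2)$ on $\Ld(\R^s_x)$ have an orthonormal basis $(h_n)_{n\in\N^s}$ of joint eigenfunctions, with simple joint eigenvalues $(2n-1)\hbar$. The symbol $a$ is a finite sum of products of a function of $(\sigma,\tau)$ by a function of $|z_1|^2,\dots,|z_s|^2$. By (A1), the quantization of such a second factor commutes with each $\Ih^{(j)}$, so it is diagonal in the basis $(h_n)$. Thus $\Op(a)$ is the direct sum of its restrictions to the spaces $h_n\otimes\Ld(\R^{s+k}_{y,t})$.

On the $n$-th space $\|v\|_1^2\geq|n|\,\|v\|^2$. By \eqref{eq.coer}, there is an $\Nmax$, independent of $\hbar$, such that the restrictions with $|n|>\Nmax$ are bounded below by $b_2\hbar$. They can be discarded.

For the other restrictions, we use the identity
\[ \Op(|z_j|^{2m+2})=\Ih^{(j)}\Op(|z_j|^{2m})+m^2\hbar^2\Op(|z_j|^{2m-2})\,, \]
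which follows from (A1). It shows that $\Op(|z|^{2\alpha})=\pi_\alpha(\Ih^{(1)},\dots,\Ih^{(s)},\hbar)$ for a real homogeneous polynomial $\pi_\alpha$ of degree $|\alpha|$. The symbol $(1-\psi_1)|z|^{2\alpha}$ is negligible, and $\|h_n\|_m=\gO(1)$. So Lemma \ref{lem.order}(4), in the variable $z$ alone, gives
\[ \big\langle\Op(\psi_1|z|^{2\alpha})h_n,h_n\big\rangle=\pi_\alpha((2n-1)\hbar,\hbar)+\gO(\hbar^{r/2})\,,\qquad|n|\leq\Nmax\,. \]
Choose a real $\psi_3\in\Cinf_0(\R^s\times[0,1))$ equal to $1$ near $0$, and define
\[ f^\star(\sigma,\tau,I,\hbar)=\psi_2(\tau)\psi_3(I,\hbar)\sum c_{\alpha\delta\ell}(\sigma)\,\pi_\alpha(I,\hbar)\,\tau^\delta\hbar^\ell\,. \]
This function has compact support, and it satisfies \eqref{eq.fbound} because $2(|\alpha|+\ell)+|\delta|\geq3$ in each term. By (A2), for $|n|\leq\Nmax$ the $n$-th restriction of $\Op(a)$ differs from $\Nh^{[n]}$ by $\gO(\hbar^{r/2})$ in operator norm. Hence $\Op(a)\simeq\Nh$, and $\Lh\simeq\Nh$.

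Finally, \eqref{eq.HM} gives $\qf(u)+C\hbar\|\chi_0u\|^2\geq(b_3-o(1))\hbar\|u\|^2$, and $u\mapsto\chi_0u$ is compact from the form domain to $\Ld$. So $\lambda_\nu(\Lh)>b_2\hbar$ for large $\nu$. Then $\lambda_\nu(\Nh)\geq b_2\hbar-C\hbar^{r/2}$ for large $\nu$, and both spectra are discrete below $b_2\hbar-C\hbar^{r/2}$. Since $b_1<b_2$ and $r\geq3$, the relation $\Lh\simeq\Nh$ gives the theorem. \qed

\appendix

\section{Pseudodifferential operators}\label{app}

We write $\Op$ for the semiclassical Weyl quantization, and $\{a,a'\}=\partial_pa\cdot\partial_qa'-\partial_qa\cdot\partial_pa'$. The classes $S^m$ are the standard classes attached to the order functions $\langle Z\rangle^m$. The following facts are in \cite[Chapters 7 and 8]{DS} and, for the last one, in \cite[Theorem 18.5.9]{Ho}.

\begin{enumerate}
\item[(A1)] If $a\in S^m$ and $a'\in S^{m'}$, then $\Op(a)\Op(a')=\Op(a\star a')$ on $\mathcal S$ and $\mathcal S'$, where for every $L$
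\[ a\star a'-\sum_{\ell<L}\frac1{\ell!}\Big(\frac{\hbar}{2i}\Big)^\ell(\partial_p\cdot\partial_{q'}-\partial_q\cdot\partial_{p'})^\ell\,a(q,p)a'(q',p')\Big|_{(q',p')=(q,p)}\in\hbar^LS^{m+m'}\,. \]
The expansion is finite and exact if one factor is a polynomial in $(q,p)$.
\item[(A2)] If $a\in S^0$, then $\Op(a)$ is bounded on $\Ld$ uniformly in $\hbar$. It is self-adjoint if $a$ is real.
\item[(A3)] If $a\in S^2$ is real and $|a+i|\geq c\langle Z\rangle^2$, then for small $\hbar$ the operator $\Op(a)$ is essentially self-adjoint on $\mathcal S$, and $(\Op(a)+i)^{-1}$ has a symbol in $S^{-2}$. The same holds on $\R^{s+k}$ with $\tau$ in place of $Z$, which defines the operators $\Nh^{[n]}$.
\item[(A4)] For each linear symplectic map $\Phi$, there is a unitary operator $U$ preserving $\mathcal S$ such that $U^{-1}\Op(a)U=\Op(a\circ\Phi)$ for all $a$.
\end{enumerate}

\end{document}
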